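\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\title{Boolean formulas, the shift, and groups with coNP-complete word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Birget's theorems that coNP-complete word problems
occur in a finitely presented group and in a finitely generated simple group.
Our first group is a semidirect product $G_{4,6} \rtimes {\mathbb Z}$, where
$G_{4,6}$ is a Thompson-Higman group; the second is generated by two copies of
$G_{4,6}$. We quote only the NP-completeness of 3SAT and Higman's theorem that
$G_{4,6}$ is finitely presented and simple.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

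Which complexity classes have a complete problem that is the word problem of a
finitely presented group? For NP, such groups were constructed in \cite{SBR}
and \cite{BORS}. The class coNP is well suited to groups of transformations,
since one moved point is enough to certify that a transformation is not the
identity. Birget \cite{BiCoNP} used this to obtain a finitely presented group,
and also a finitely generated simple group, with coNP-complete word problem.

His proof simulates circuits in the Thompson-Higman group $G_{3,1}$. The
simulation is valid only on part of the space, so a commutation test is needed
to get back to the word problem. In order to reach distant bits by short words,
he adjoins an infinite permutation $\kappa_{321}$ of the bit positions. This
permutation does not normalize $G_{3,1}$. He therefore passes to a subgroup
that it does normalize, and he has to prove that this subgroup is finitely
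presented.

Birget later showed that the Brin-Thompson group $2V$, which is both finitely
presented and simple, has a coNP-complete word problem \cite{Bi2V}. There the
role of $\kappa_{321}$ is played by the shift. In \cite[Section 4.5]{Bi2V} and
in \cite{BiBHT}, hardness is derived from Jordan's theorem on reversible
circuits \cite{Jordan}, which rests on Barrington's theorem \cite{Bar}. Salo
\cite[Section 5]{Salo} found finitely generated groups with coNP-complete word
problem inside the automorphism group and the topological full group of a full
shift. These works give the shortest route that we know of, and they make the
lower bound easy. On that route, however, simplicity and finite presentation
come from Brin's two papers on $2V$ \cite{Brin1, Brin2}, which end in a
presentation with 8 generators and 70 relations. (A proof of the Boone-Higman
conjecture has recently been announced \cite{OAI}. An embedding into a simple
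group transfers lower bounds, but it does not by itself give membership in
coNP.)

In this paper the theory of $2V$ is replaced by one observation: {\it the shift
normalizes a subgroup of $2V$ that is itself one of Higman's groups.} So the
group generated by this subgroup and the shift is finitely presented, with no
relations to analyze, and it is already large enough for Barrington's argument.
The only group whose presentation we quote has its word problem in P
\cite{LS}.

Several ingredients are borrowed, although we prove them all. The plan of
forming a semidirect product with ${\mathbb Z}$ is from \cite{BiCoNP}, and the
use of the shift and the upper bound are as in \cite{Bi2V}. Section 3 is
Barrington's commutator argument, put to the same use as in \cite{Jordan};
compare also \cite{Salo}. Automorphisms of Higman's groups, and their relation
to shift spaces, are studied in much greater generality in \cite{BCMNO} and
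\cite{BBCO}. The simplicity proof uses the classical double commutator (see
\cite{Epstein}, \cite{Scott}), and the Appendix adapts an idea from \cite{BMN}
and \cite{BiEmb}. What we believe to be new is the choice of the two groups,
which lets Higman's theorem apply as it stands.

\bigskip

\noindent {\bf Background and notation}

\medskip

For a finite alphabet $A$, we write $A^*$ for the set of finite words,
$\varepsilon$ for the empty word, and $A^{\omega}$ for the set of infinite
sequences $x = x_0 x_1 \ldots$ over $A$. Maps are composed from right to left,
and $[a,b] = aba^{-1}b^{-1}$. Hardness and completeness refer to
polynomial-time many-to-one reductions. They do not depend on the choice of a
finite generating set, since each generator of one set can be replaced by a
fixed word over the other.

Let $|A| = n \geq 2$, and let $R$ be a set of $r \geq 1$ elements. A
permutation $g$ of $R \times A^{\omega}$ belongs to the {\it Thompson-Higman
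group} $G_{n,r}$ iff $R \times A^{\omega}$ has a finite partition into sets
$\{i\} \times uA^{\omega}$, on each of which $g$ has the form
$(i,uz) \mapsto (j,u'z)$. The larger group ${\mathcal G}_{3,1} \supset G_{3,1}$,
whose subgroups are the ``Thompson groups'' of \cite{BiCoNP}, is recalled in
the Appendix. We use two published results.

\medskip

\noindent {\bf Higman's theorem} \cite{Hig74}{\bf .} \
{\it Every $G_{n,r}$ is finitely presented. When $n$ is even, $G_{n,r}$ is
simple.}

\medskip

\noindent {\bf Cook's theorem} \cite{Cook, Karp}{\bf .} \
{\it It is coNP-complete to decide whether a conjunction of clauses, each with
three literals, is unsatisfiable.}

\bigskip

\noindent {\large \bf Main results}

\begin{thm} \label{main1} \
There is a finitely presented group $G$ with coNP-complete word problem.
Moreover:

\smallskip

\noindent $\bullet$ \ $G$ is a semidirect product $U \rtimes {\mathbb Z}$, and
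thus an HNN extension of $U$ with one stable letter, where $U \cong G_{4,6}$ is
finitely presented.

\smallskip

\noindent $\bullet$ \ $G$ has an explicit embedding into ${\mathcal G}_{3,1}$
that carries $U$ into $G_{3,1}$.
\end{thm}

\begin{thm} \label{main2} \
There is a finitely generated simple group $S$ with coNP-complete word problem.
It too has an explicit embedding into ${\mathcal G}_{3,1}$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{BiCoNP}, with different examples in
place of the particular groups named there. Completeness is stated in
\cite{BiCoNP} for conjunctive reductions of constant arity; a many-to-one
reduction is the case of arity one.

\bigskip

\noindent {\large \bf Overview of the paper}

\medskip

\noindent $\bullet$ {\bf Step 1} (Section 2): We let $U \cong G_{4,6}$ and the
shift act on pairs of bit sequences, and we define $G$ and $S$.

\smallskip

\noindent $\bullet$ {\bf Step 2} (Section 3): Three identities turn a boolean
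formula into a word that is trivial iff the formula is unsatisfiable.

\smallskip

\noindent $\bullet$ {\bf Step 3} (Section 4): The shift normalizes $U$, so $G$
is finitely presented.

\smallskip

\noindent $\bullet$ {\bf Step 4} (Section 5): Both word problems are in coNP,
and $S$ is simple.

\smallskip

\noindent $\bullet$ {\bf Appendix} (Section 6): We give the embedding into
${\mathcal G}_{3,1}$. Nothing else depends on it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prefix replacements on two sequences}

All our groups act on the compact space
\[ X \ = \ \{0,1,\ldots,5\} \times \{0,1\}^{\omega} \times \{0,1\}^{\omega}. \]
We call $i$ the {\it state} of the point $(i,x,y)$. For $u,v \in \{0,1\}^*$,
the {\it box} $[i,u,v]$ is the set of all points $(i,ux,vy)$. A box determines
the triple $(i,u,v)$; it is a {\it square} iff $|u| = |v|$. The {\it rule}
$[i,u,v] \to [j,u',v']$ is the bijection $(i,ux,vy) \mapsto (j,u'x,v'y)$, and
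its {\it drift} is the integer
\[ (|u'| - |v'|) \ - \ (|u| - |v|). \]
The restriction of a rule to a smaller box $[i,up,vq]$ is the rule
$[i,up,vq] \to [j,u'p,v'q]$, which has the same drift.

A {\it table} for a permutation $g$ of $X$ is a finite set of rules whose
domains partition $X$ and whose union is $g$. The table has {\it radius}
$\leq k$ iff $|u|, |v| \leq k$ for each of its domains $[i,u,v]$. Let $B$ be
the set of permutations of $X$ that have a table. Let $U$ be the set of those
that have a table in which every drift is $0$.

\begin{lem} \label{compose} \
Let $g_1, \ldots, g_{\ell} \in B$ have tables of radius $\leq k$. On each
square $[i,u,v]$ with $|u| = |v| = k\ell$, the product $g_{\ell} \cdots g_1$
acts as a single rule. This rule is obtained by applying one rule from each
table in turn, and its drift is the sum of the drifts of these $\ell$ rules.
\end{lem}
{\bf Proof.} \ A box whose two words have length $\geq k$ is contained in the
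domain of one rule of any table of radius $\leq k$. That rule maps it onto a
box, and shortens each word by at most $k$. Hence the words stay long enough
for all $\ell$ steps. The composite of rules $D_0 \to D_1 \to \ldots \to
D_{\ell}$ is the rule $D_0 \to D_{\ell}$, and the drifts add up.
 \ \ \ $\Box$

\medskip

Reversing the rules of a table for $g$ gives a table for $g^{-1}$, with the
opposite drifts. So $B$ is a group of homeomorphisms of $X$, and $U$ is a
subgroup. (The group $B$ is a copy of $2V$, but we use no theorem about $2V$.)

\begin{lem} \label{UisHigman} \
$U \cong G_{4,6}$. Hence $U$ is finitely presented and simple.
\end{lem}
{\bf Proof.} \ Read the pair $(x,y)$ as one sequence
$(x_0,y_0)(x_1,y_1) \ldots$ over the four-letter alphabet $\{0,1\}^2$. Then
$G_{4,6}$ consists of the permutations of $X$ that have a table mapping squares
to squares. All drifts in such a table are $0$. Conversely, if all drifts in a
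table are $0$, cut its domains into squares; the images of these are then
squares as well. The last assertion is Higman's theorem.
 \ \ \ $\Box$

\medskip

The {\it shift} $\sigma \in B$ moves one bit from the first sequence to the
second:
\[ \sigma(i,ax,y) \ = \ (i,x,ay) \qquad (a \in \{0,1\}). \]
Its rules $[i,a,\varepsilon] \to [i,\varepsilon,a]$ all have drift $-2$. Let
$\sigma_j \in B$ act as $\sigma$ on the points of state $j$ and fix all other
points. The groups of the main theorems are
\[ G \ = \ \langle U, \ \sigma \rangle, \qquad \qquad
   S \ = \ \langle U, \ \sigma_0^{-1} U \sigma_0 \rangle. \]
Both are finitely generated, since $U$ is. We regard a permutation $\gamma$ of
the states as the element $(i,x,y) \mapsto (\gamma(i),x,y)$ of $U$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simulation of a boolean formula by a word}

\begin{pro} \label{hard} \
Let $H$ be a finitely generated subgroup of $B$. Suppose that $H$ contains $U$,
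as well as an element $s$ that agrees with $\sigma$ on all points of non-zero
state. Then the word problem of $H$ is coNP-hard.
\end{pro}
{\bf Proof.} \ Let $\Gamma$ be the set of 3-cycles on the states
$1, \ldots, 5$. All of them are conjugate in the symmetric group on these five
states, and $[(1\,2\,3),(3\,4\,5)] = (1\,4\,3)$. So for each
$\gamma \in \Gamma$ we can fix $\alpha, \beta \in \Gamma$ with
$\gamma = [\alpha,\beta]$.

For $\gamma \in \Gamma$ and a boolean formula $f$ in the variables
$x_0, x_1, \ldots$, define
\[ \gamma_f(i,x,y) \ = \
   \begin{cases}
     (\gamma(i),x,y) & \text{if $f(x)$ is true,} \\
     (i,x,y)         & \text{otherwise.}
   \end{cases} \]
Then $\gamma_f \in U$, and $\gamma_f = 1$ iff $f$ is unsatisfiable. We have
\begin{equation} \label{three}
 \gamma_{x_n} = s^{-n} \, \gamma_{x_0} \, s^n, \qquad \quad
 \gamma_{\neg f} = \gamma \, (\gamma_f)^{-1}, \qquad \quad
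 \gamma_{f \wedge f'} = [\alpha_f, \beta_{f'}].
\end{equation}
In the first identity, both sides fix the points of state $0$, because $s$
permutes these points and $\gamma_{x_0}$ fixes them. On any other point, $s^n$
brings the bit $x_n$ to the front, $\gamma_{x_0}$ tests it, and $s^{-n}$
restores $x$ and $y$. The maps in the other two identities change only the
state, so these can be checked for each $x$ separately. The second is then
clear. The third holds because a commutator is trivial when one of its entries
is.

Choose a finite generating set of $H$ that includes $s$, and $\gamma$ and
$\gamma_{x_0}$ for all $\gamma \in \Gamma$. Let $f$ be built from
$x_0, \ldots, x_{n-1}$ by $\neg$ and $\wedge$, with nesting depth $d$. Applying
(\ref{three}) recursively, we get a word for $\gamma_f$ of length at most
$2n \cdot 4^d$. Indeed, a variable needs fewer than $2n$ letters, and each
level multiplies the bound by at most $4$.

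Now let $f$ be a conjunction of $m$ clauses with three literals each. After
renaming the variables we may take $n = 3m$. By De Morgan's law, each clause
can be written over $\neg$ and $\wedge$ with depth $\leq 5$. Joining the
clauses by a balanced binary tree gives $d \leq 5 + \lceil \log_2 m \rceil$. So
the recursion produces, in polynomial time, a word of length $O(m^3)$ that is
trivial in $H$ iff $f$ is unsatisfiable. The Proposition follows from Cook's
theorem.
 \ \ \ $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A finite presentation}

\begin{pro} \label{fp} \
$G = U \rtimes \langle \sigma \rangle \cong U \rtimes {\mathbb Z}$, and $G$ is
finitely presented.
\end{pro}
{\bf Proof.} \ Let $g \in U$. By Lemma \ref{compose}, $\sigma g \sigma^{-1}$
has a table in which every drift is $-2 + 0 + 2 = 0$, and likewise for
$\sigma^{-1} g \sigma$. So $\sigma$ normalizes $U$. By the same Lemma,
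$\sigma^n$ has a table in which every drift is $-2n$. In two tables for one
permutation, overlapping rules agree on a box and so have the same drift.
Hence $\sigma^n \notin U$ for $n \neq 0$, and $G$ is the stated semidirect
product.

Take a finite presentation $\langle \Delta : {\mathcal R} \rangle$ of $U$, and
for each $a \in \Delta$ take a word $w_a$ over $\Delta^{\pm 1}$ that represents
$\sigma a \sigma^{-1}$. Then $G$ is the HNN extension
\[ \langle \, \Delta \cup \{t\} \ : \ {\mathcal R}, \ \
   t a t^{-1} = w_a \ \ (a \in \Delta) \, \rangle, \]
and this presentation is finite.
 \ \ \ $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complexity of the two word problems}

\begin{pro} \label{upper} \
Every finitely generated subgroup of $B$ has its word problem in coNP.
\end{pro}
{\bf Proof.} \ Fix tables for the generators and their inverses, all of radius
$\leq k$. By Lemma \ref{compose}, a word of length $\ell$ is non-trivial iff
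some triple $(i,u,v)$ with $|u| = |v| = k\ell$ is changed when the $\ell$
corresponding rules are applied to it. Such a triple can be guessed and checked
in polynomial time, since each step rewrites only the state and two prefixes of
bounded length.
 \ \ \ $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{main1}.} \ The word problem of $G$ is
coNP-complete by Proposition \ref{hard} (with $s = \sigma$) and Proposition
\ref{upper}. The finite presentation and the structure of $G$ are given by
Proposition \ref{fp} and Lemma \ref{UisHigman}. The embedding is Proposition
\ref{embed} below.
 \ \ \ $\Box$

\begin{pro} \label{simple} \
The group $S$ is simple.
\end{pro}
{\bf Proof.} \ Let $N$ be a normal subgroup of $S$, and let $1 \neq g \in N$.
A small enough square $D$ around a point moved by $g$ satisfies
$g(D) \cap D = \emptyset$. Cut $D$ into four squares. The permutations of these
four squares form a non-abelian subgroup of $U$; choose $a, b$ in it with
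$[a,b] \neq 1$. The element $c = g a^{-1} g^{-1}$ moves only points of $g(D)$,
so it commutes with $a$ and $b$. Since $ac = [a,g] \in N$, we get
$[a,b] = [ac,b] \in N$. Thus $N \cap U \neq 1$, and $U \subseteq N$ because $U$
is simple.

In particular, $N$ contains the transposition $(1\,2)$ of states. This commutes
with $\sigma_0$, so it also lies in the simple group
$\sigma_0^{-1} U \sigma_0$. Hence $N$ contains that group too, and $N = S$.
 \ \ \ $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{main2}.} \ The group $S$ is finitely
generated, and it is simple by Proposition \ref{simple}. For
$1 \leq j \leq 5$, let $\pi_j \in U$ be the transposition $(0\,j)$ of states.
Then $\pi_j \sigma_0 \pi_j = \sigma_j$, so $S$ contains
\[ (\sigma_0^{-1} \pi_j \sigma_0) \, \pi_j \ = \ \sigma_0^{-1} \sigma_j . \]
The product of these five elements is
$s = \sigma_0^{-5} \sigma_1 \cdots \sigma_5$, which agrees with $\sigma$ on all
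points of non-zero state. By Propositions \ref{hard} and \ref{upper}, the word
problem of $S$ is coNP-complete. The embedding is again Proposition
\ref{embed}.
 \ \ \ $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: the embedding into ${\mathcal G}_{3,1}$}

Let $A = \{0,1,\#\}$. A {\it prefix code} is a set of words none of which is a
prefix of another; it is {\it maximal} iff no word can be added to it. A
bijection $\varphi : P \to P'$ between maximal prefix codes of $A^*$ defines
the partial map $pw \mapsto \varphi(p)w$, where $p \in P$ and $w \in A^*$.
Identify two such maps when they agree wherever both are defined; this is the
same as having the same maximal extension. Under composition they form the
group ${\mathcal G}_{3,1}$, and the maps given by finite codes form $G_{3,1}$.
Since $K = \{0,1\}^* \#$ is a maximal prefix code of $A^*$, the group
${\mathfrak S}_K$ of all permutations of $K$ is a subgroup of
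${\mathcal G}_{3,1}$.

\begin{pro} \label{embed} \
There is an explicit injective homomorphism $\iota : B \to {\mathfrak S}_K$
such that $\iota(U) \subseteq G_{3,1}$.
\end{pro}
{\bf Proof.} \ Identify $(i,x,y) \in X$ with the sequence
$0^i 1 \, x_0 y_0 x_1 y_1 \ldots \in \{0,1\}^{\omega}$. Let $B$ fix the
remaining sequences, which are those that begin with $0^6$. Then $B$ acts
faithfully on $\{0,1\}^{\omega}$ by homeomorphisms. It fixes $0^{\omega}$, and
it preserves the property of containing only finitely many 1s. So it permutes
the set $\{w 1 0^{\omega} : w \in \{0,1\}^*\}$, and it does so faithfully
because this set is dense. We define $\iota$ by transporting this action to $K$
along the bijection $w 1 0^{\omega} \mapsto w\#$.

Let $g \in U$. Take a table for $g$ that maps squares to squares, and add
$0^6 \mapsto 0^6$. This gives a bijection $p \mapsto p'$ between finite maximal
prefix codes $P, P'$ of $\{0,1\}^*$, such that $g(pz) = p'z$ for all
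$z \in \{0,1\}^{\omega}$. Putting $z = w 1 0^{\omega}$, we obtain
\begin{equation} \label{tail}
 \iota(g)(pw\#) \ = \ p'w\# \qquad (p \in P, \ w \in \{0,1\}^*).
\end{equation}
Let $L$ be the set of words in $K$ that have no prefix in $P$. These are the
words $q\#$ where $q$ is a strict prefix of an element of $P$, so $P \cup L$ is
a finite maximal prefix code of $A^*$. Define $L'$ from $P'$ in the same way.
By (\ref{tail}), $\iota(g)$ maps $K - L$ onto $K - L'$; hence it maps $L$ onto
$L'$. Together with $p \mapsto p'$, this gives a bijection
$P \cup L \to P' \cup L'$ whose partial map extends $\iota(g)$. So
$\iota(g) \in G_{3,1}$.
 \ \ \ $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
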